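\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}

\newcommand{\TC}{{\rm TC}}
\newcommand{\LFP}{{\rm LFP}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stage}[1]{\medskip\noindent\underline{#1}:}

\begin{document}

\title[Transitive closure logic on sparse random graphs]
{The 0-1 law for transitive closure logic on sparse random graphs holds for generic exponents and fails for almost all}
\author{Claude}
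\date{Autonomous unpublished manuscript}


\begin{abstract}
For irrational $\alpha\in(0,1)$, the random graph with edge probability $n^{-\alpha}$ obeys the 0-1 law for first order logic but not for least fixed point logic. Transitive closure logic lies between the two, and a 0-1 law for it was announced in the 1990s. We show that the answer depends on the Diophantine nature of $\alpha$. For a comeagre set of $\alpha$ the logic almost surely collapses to first order logic, and the law holds. For every $\alpha$ which is not a Liouville number, the logic almost surely defines a linear order of the nodes. It then expresses all of nondeterministic logarithmic space, including ``$n$ is even''.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The Question}

Let $\alpha\in(0,1)$ be irrational and let $G_n=G_{n,\alpha}$ be the random graph on $[n]$ with edge probability $p=n^{-\alpha}$. Following \cite{Sh17}, a statement holds \emph{for random enough $G_n$} if its probability tends to $1$. Shelah and Spencer \cite{ShSp} proved that $G_n$ obeys the 0-1 law for first order logic. Shelah \cite{Sh17} proved that it fails the law for least fixed point logic, $\LFP$. How much recursion can the law survive?

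The basic test is reachability. Transitive closure logic, $\TC$, adds one rule to first order logic. From a formula $\varphi(\bar x,\bar y,\bar z)$, with $\bar x$ and $\bar y$ of equal length, we may form the formula ``$\bar y$ can be reached from $\bar x$ by $\varphi(\cdot,\cdot,\bar z)$-steps''. The rule may be nested and mixed with negation, and $\TC$ is contained in $\LFP$. The induction in \cite{Sh17} chooses its next step by asking whether a set it has just built is empty. A path cannot ask this, so that proof does not apply to $\TC$.

Recall that an irrational $\alpha$ is \emph{not Liouville} if, for some $C$, we have $|\alpha-k/q|\ge q^{-C}$ for all integers $k$ and $q\ge2$. This holds for almost all reals and for all algebraic irrationals.

\begin{theorem}\label{main}
There is a function $F:\bbN\to\bbN\setminus\{0\}$ such that the following hold for irrational $\alpha\in(0,1)$.

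\noindent
1) Suppose that $0<k/q-\alpha<1/F(q)$ for infinitely many fractions $k/q\in(0,1)$; the set of such $\alpha$ is comeagre. Then for every $\TC$-formula there is a first order formula equivalent to it in random enough $G_n$. In particular $G_n$ obeys the 0-1 law for $\TC$.

\noindent
2) Suppose that $\alpha$ is not Liouville. Then there is a $\TC$-formula which, in random enough $G_n$ and for a suitable value of its parameters, defines a linear order of $[n]$. Every graph property decidable in nondeterministic logarithmic space agrees with some $\TC$-sentence on random enough $G_n$. In particular this is so for ``$n$ is even'', and even the convergence law fails.

\noindent
3) With no condition on the irrational $\alpha$, part (2) holds for $\LFP$ and polynomial time.
\end{theorem}

So the exponents for which $\TC$ has the 0-1 law form a comeagre set of measure zero. The logic is as weak as possible in case (1) and as strong as possible in case (2). We leave open the behaviour of $\TC$ at the Liouville numbers not covered by (1).

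Here is an informal account of the proof. One can define two sets of nodes $W_+,W_-$ with the following property. Passing from a small set to its neighbours in $W_+$ multiplies the size by about $n^u$, and passing to its neighbours in $W_-$ multiplies it by about $n^{-v}$. A walker therefore carries a real counter, the exponent of the number of places where it could be, and this counter cannot become negative. Nothing bounds it from above. The usual remedy is a second walker carrying the negative of the counter. But a walker can only add numbers $au-bv$ with $a,b\ge0$, and the negative of such a nonzero number is never of this form. So the sum of the two counters drifts.

When $\alpha$ is very slightly below a rational, drift wins. Every long simple path contains a segment which is neutral at the rational and so is slightly profitable at $\alpha$. By repeating this segment we can move freely, and an induction on a rank eliminates the transitive closure. This is done in \S1.

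When $\alpha$ is not Liouville, the drift can be cancelled. In \S2 we build one finite program which simulates a copy of itself at a much smaller scale and with a much smaller drift. The copy simulates another copy, and so on. The information about $\alpha$ needed at all the scales is stored in the digits of finitely many real thresholds. In \S3 the program is run in $G_n$, where the thresholds are set by the choice of the starting nodes. This gives arithmetic up to a power of $\log n$. In \S4 we show that this much arithmetic is enough to order the whole graph.

\subsection{History}

For constant edge probability the 0-1 law holds for $\LFP$, and hence for $\TC$ \cite{BGK}. Lynch and Tyszkiewicz \cite{LT} showed that for $\alpha=1$ convergence fails already for deterministic transitive closure logic. For irrational $\alpha<1$, McArthur \cite{Mc} announced the failure of the law for finite variable infinitary logic. A proof, covering also $\LFP$, was given by Shelah \cite{Sh17}. For a fixed number of variables see \cite{Mc,RZ}.

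As reported in \cite[\S0.2]{Sh17}, Lynch referred to a joint paper with McArthur and Spencer proving the 0-1 law for $\TC$, and that paper never appeared. By Theorem \ref{main} this statement is true for generic $\alpha$ and false for almost every $\alpha$.

In \cite{Sh17} a linear order and the parity of $n$ are defined in $\LFP$ for a model with two random directed relations. For graphs this is announced in \cite{Sh15,Sh17}, and \cite{Sh15} also announces a failure of the law for a logic quantifying over paths. We know of no published proofs of these announcements. Part (3) of the theorem, a by-product of our argument, proves the one on $\LFP$. Liouville numbers occur, in a different role, in the work of Hershko and Zhukovskii \cite{HZ} on distinguishing two random graphs by first order sentences.

Several ideas are borrowed. Balancing an expanding step against a contracting one is from \cite{Sh17}, and so is the induction in Claim \ref{lfp}. The calculus of closed sets comes from \cite{Hr,BS}. Complementary counters are a standard device for vector addition systems, see \cite{Li}. Hierarchical self-simulation was developed for cellular automata and tilings in \cite{Ga,DRS}. Naming a node by the growth of its neighbourhoods is in the spirit of \cite{Bo}. For capturing complexity classes through an almost surely definable order, see \cite{HKL}.

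\subsection{Preliminaries}

Logarithms are natural. Embeddings of graphs preserve edges and non-edges.

\begin{notation}\label{nota}
Let $\beta\in(0,1)$ and let $Y,Z$ be finite sets of nodes of a graph $G$.

\noindent
1) $e(Y)$ is the number of edges inside $Y$. Let $\delta_\beta(Y)=|Y|-\beta e(Y)$ and $\delta_\beta(Z/Y)=\delta_\beta(Z\cup Y)-\delta_\beta(Y)$.

\noindent
2) $Y$ is \emph{$(\beta,t)$-closed} in $G$ if $\delta_\beta(Z/Y)\ge0$ whenever $|Z|\le t$. It is \emph{$\beta$-closed} if this holds for every $t$.

\noindent
3) $Z$ is \emph{$\beta$-rigid over $Y$} if $Z\cap Y=\emptyset$ and $\delta_\beta(Z/Y\cup Z')<0$ for all $Z'\subsetneq Z$.
\end{notation}

The function $\delta_\beta$ is submodular, and we use the standard consequences. The intersection of two closed sets is closed. A closed subset of a $(\beta,t)$-closed set is $(\beta,t)$-closed. In the free amalgam of $B_1$ and $B_2$ over a set closed in $B_2$, the set $B_1$ is closed.

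\begin{fact}[\cite{ShSp}; see {\cite[Ch.~10]{AS}}]\label{ext}
1) If $\delta_\alpha(H)<0$, then random enough $G_n$ contains no copy of $H$.

\noindent
2) (Generic extension.) Let $A$ be $\alpha$-closed in the finite graph $B$, and let $t\in\bbN$. For random enough $G_n$, every injection $A\to[n]$ extends to an injection $f:B\to[n]$ such that:
\begin{enumerate}
\item[(a)] $f$ preserves edges and non-edges on all pairs not contained in $A$;
\item[(b)] no set of at most $t$ nodes which is $\alpha$-rigid over $f(B)$ has an edge to $f(B\setminus A)$.
\end{enumerate}
\end{fact}

\begin{observation}\label{obs}
In \ref{ext}(2) identify $B$ with $f(B)$. If $Y\subseteq B$ is not $(\alpha,t)$-closed in $G_n$, then some witness $Z$ is disjoint from $Y$ and has no edge between $Z\setminus B$ and $B\setminus A$.
\end{observation}

\begin{proof}
A minimal witness $Z$ is rigid over $Y$. By submodularity $Z\setminus B$ is rigid over $B$.
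\end{proof}

\begin{fact}[see \cite{EF}]\label{dc}
1) (Immerman.) On ordered finite structures $\TC$ expresses exactly the properties decidable in nondeterministic logarithmic space.

\noindent
2) (Immerman, Vardi.) The same holds for $\LFP$ and polynomial time.

\noindent
3) (Gurevich, Shelah.) On finite structures inflationary fixed points are expressible in $\LFP$.
\end{fact}

\section{On the logic $\TC$ just below a rational}

We start with the positive half, which is shorter. We show that a given $\TC$-formula is first order on an interval to the left of each rational.

\begin{context}
Fix a rational $r\in(0,1)$. In this section $\delta$, ``closed'' and ``$t$-closed'' mean $\delta_r$, $r$-closed and $(r,t)$-closed. An embedding is called $t$-closed if its image is.

A statement holds \emph{just below $r$} if, for some $\eps>0$ and every irrational $\alpha\in(r-\eps,r)$, it holds for random enough $G_{n,\alpha}$. Let $T$ be the set of first order sentences which hold just below $r$. It is consistent and closed under deduction.
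\end{context}

\begin{claim}\label{types}
1) In a model of $T$ every finite set $X$ has a least finite closed superset $\cl(X)$, and $\delta(\cl(X))$ is the minimum of $\delta$ on the finite supersets of $X$.

\noindent
2) If $A$ is closed in the finite graph $B$, then $T$ says that every $t$-closed embedding of $A$ extends to a $t$-closed embedding of $B$.

\noindent
3) Isomorphisms between finite closed subsets of models of $T$ are elementary. So there are only countably many types of finite tuples.
\end{claim}

\begin{proof}
For $\alpha<r$ we have $\delta_\alpha\ge\delta$. Hence, by continuity:
\begin{enumerate}
\item[$\boxplus$] given a bound on $|Y|$ and $|Z|$, for all $\alpha<r$ close enough to $r$ we have $\delta_\alpha(Z/Y)<0$ iff $\delta(Z/Y)<0$.
\end{enumerate}

1) By \ref{ext}(1), $\delta$ is nonnegative in models of $T$, and its values lie in a discrete set. A finite superset of $X$ minimizing $\delta$ is closed. Now intersect all finite closed supersets of $X$.

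2) Apply \ref{ext}(2). If the image of $B$ is not $t$-closed, then $\boxplus$ and \ref{obs} give a witness $Z$ with no edge to $B\setminus A$. Then $\delta(Z/A)<0$, a contradiction.

3) We may assume that the models are $\aleph_0$-saturated. By (1), (2) and saturation, the isomorphisms in question form a back-and-forth system.
\end{proof}

The next claim says that one move between two copies of $A$ over $C$ can be pumped to connect any two such copies. The number of repetitions will depend on $\alpha$, but $t$ will not.

\begin{claim}\label{pump}
Let $A,A'$ be finite closed sets in a model $M$ of $T$, and let $f:A\to A'$ be an isomorphism fixing $C=A\cap A'$ pointwise. Let $\bar a$ be a tuple from $A$ and let $\psi$ be first order with $M\models\psi(\bar a,f\bar a)$. Then for some $t$ the following holds just below $r$:
\begin{enumerate}
\item[$(*)$] if $g,g'$ are $t$-closed embeddings of $A$ which agree on $C$, then $g'\bar a$ can be reached from $g\bar a$ by $\psi$-steps.
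\end{enumerate}
\end{claim}

\begin{proof}
Let $B=\cl(A\cup A')$. By \ref{types}(3) and compactness there is $t$ such that $T$ says: in every $t$-closed copy of $B$, the images of $\bar a$ and $f\bar a$ satisfy $\psi$.

It is enough to treat the case $g(A)\cap g'(A)=g(C)$. Indeed, $C$ is closed in $A$, so $g(C)$ is $t$-closed. Apply \ref{types}(2) to the free amalgam of $2|A|+1$ copies of $A$ over $C$. One of the resulting $t$-closed copies of $A$ meets $g(A)\cup g'(A)$ only in $g(C)$, and we can travel through it.

Fix an irrational $\alpha<r$ so close to $r$ that the sentences of $T$ just used hold for random enough $G_n$, and that $\boxplus$ holds for $|Y|\le|B|$, $|Z|\le t$. Then choose $L\ge2t+6$ with $(r-\alpha)(L-1)\ge2|A|$.

Let $H=B_1\cup\dots\cup B_L$ be a chain of copies of $B$, amalgamated freely, in which the copy of $A'$ in $B_i$ is identified through $f$ with the copy of $A$ in $B_{i+1}$. Denote the copies of $A$ and $A'$ in $B_i$ by $A_{i-1}$ and $A_i$. All $A_i$ and $B_i$ are closed in $H$. They all contain $C$, and the sets $A_i\setminus C$ are pairwise disjoint. For $0<j<L$, the graph $H$ is the free amalgam over $A_j$ of
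\[
H_{\le j}=B_1\cup\dots\cup B_j\quad\text{and}\quad H_{>j}=B_{j+1}\cup\dots\cup B_L .
\]

\begin{enumerate}
\item[$(*)_1$] $A_0\cup A_L$ is $\alpha$-closed in $H$.
\end{enumerate}
Let $X\subseteq H\setminus(A_0\cup A_L)$. We may assume that every node of $X$ has a neighbour in $X\cup A_0\cup A_L$. If $X$ misses $A_j$ for some $0<j<L$, then
\[
\delta_\alpha(X/A_0\cup A_L)\ge\delta(X\cap H_{\le j}/A_0)+\delta(X\cap H_{>j}/A_L)\ge0 .
\]
Otherwise $|X|\ge L-1$, so $X$ contributes at least $(L-1)/2$ edges. Also $\delta(X/A_0\cup A_L)=\delta(X\cup A_L/A_0)-\delta(A_L/A_0)\ge-|A|$. Hence
\[
\delta_\alpha(X/A_0\cup A_L)\ge-|A|+(r-\alpha)(L-1)/2\ge0,
\]
which proves $(*)_1$.

By \ref{ext}(2), in random enough $G_n$ we can extend the map which is $g$ on $A_0$ and $g'$ on $A_L$ to all of $H$. Identify $H$ with its image. The only additional edges of $G_n$ inside $H$ join $A_0\setminus C$ to $A_L\setminus C$. By the choice of $t$ it remains to prove:

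\begin{enumerate}
\item[$(*)_2$] each $B_i$ is $t$-closed in $G_n$.
\end{enumerate}
Suppose not. By $\boxplus$ and \ref{obs} there is $Z$ disjoint from $B_i$, with $|Z|\le t$ and $\delta(Z/B_i)<0$, such that $Z\setminus H$ has no edge to $H\setminus(A_0\cup A_L)$. By symmetry assume $i\le(L+1)/2$. Choose $j$ with $i<j<L$ and $Z\cap A_j=\emptyset$. Partition $Z$ into
\[
Z_0=Z\cap H_{\le j},\qquad Z_1=(Z\setminus H)\cup(Z\cap A_L),\qquad Z_2=(Z\cap H_{>j})\setminus A_L .
\]
The neighbours of $Z_1$ in $B_i\cup Z_0$ lie in $A_0$. The neighbours of $Z_2$ in $B_i\cup Z_0\cup Z_1$ lie in $A_L$. Adding the three parts in turn gives
\[
\delta(Z/B_i)\ge\delta(Z_0/B_i)+\delta(Z_1/A_0)+\delta(Z_2/A_L).
\]
The first term is nonnegative because $B_i$ is closed in the induced subgraph $H_{\le j}$. The other two are nonnegative because $g$ and $g'$ are $t$-closed. This is a contradiction.
\end{proof}

\begin{definition}
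1) A \emph{system} consists of a finite set $Q$ of states, an arity for each state (possibly $0$), and first order formulas $\varphi_{q,q'}(\bar x,\bar y)$ for $q,q'\in Q$. In any graph it defines a directed graph on the \emph{configurations} $(q,\bar a)$, where $\bar a$ has the arity of $q$. There is an arc from $(q,\bar a)$ to $(q',\bar b)$ iff $\varphi_{q,q'}(\bar a,\bar b)$ holds.

\noindent
2) In a model of $T$, the \emph{rank} of $(q,\bar a)$ is the pair $(\delta(\cl(\bar a)),|\cl(\bar a)|)$. Ranks lie in $\frac1m\bbN\times\bbN$, where $m$ is the denominator of $r$. We well order this set lexicographically.

\noindent
3) A system has \emph{rank $\le\xi$} if, in all models of $T$, both ends of every arc have rank $\le\xi$. A system with arities at most $k$ has rank $\le(k+1,0)$.
\end{definition}

\begin{claim}\label{collapse}
For every system, reachability between configurations is defined just below $r$ by first order formulas, one for each pair of states.
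\end{claim}

\begin{proof}
We use induction on $\xi$. Let the system have rank $\le\xi$.

A \emph{hub} is a tuple $\mathbf h=(q,A,\bar a,C,t)$, where $A$ is a finite graph, $(q,\bar a)$ is a configuration in $A$, $C\subseteq A$, and:
\begin{enumerate}
\item[(a)] $(0,0)\le(\delta(C),|C|)<\xi$;
\item[(b)] just below $r$, whenever $g,g'$ are $t$-closed embeddings of $A$ agreeing on $C$, there is a path from $(q,g\bar a)$ to $(q,g'\bar a)$.
\end{enumerate}
Fix an enumeration $\bar c$ of $C$. For a $t$-closed embedding $g$ of $A$ we say that $(q,g\bar a)$ is \emph{attached} to $(\mathbf h,g\bar c)$, and also to $\mathbf h$. For each hub this relation is first order. The main point is:

\begin{enumerate}
\item[$\oplus$] there are a finite set $\mathcal H$ of hubs and a number $N$ such that $T$ says: every simple path with $N$ configurations contains one attached to a hub in $\mathcal H$.
\end{enumerate}

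Suppose that $\oplus$ fails. By compactness, some model of $T$ has an infinite simple path $x_0,x_1,\dots$ with no $x_i$ attached to any hub. The complete types of such paths, including their sequences of states, form a nonempty compact Hausdorff space. The shift maps this space continuously into itself. Take a minimal nonempty closed invariant subset $\Omega$.

By \ref{types}(3), the type of $x_0$ partitions $\Omega$ into countably many closed sets. By Baire's theorem one of them has interior in $\Omega$, and by minimality every orbit in $\Omega$ visits it infinitely often. So there is such a path on which infinitely many $x_i=(q,\bar a_i)$ have the same state and the same type.

For these $i$ enumerate $\cl(\bar a_i)$ as $\bar b_i$, so that $\bar b_i\mapsto\bar b_j$ is an isomorphism taking $\bar a_i$ to $\bar a_j$. Pass to a subsequence on which each coordinate of $\bar b_i$ is either constant or one-to-one as a function of $i$. Then we can choose $i<j$ so that $A=\cl(\bar a_i)$ and $A'=\cl(\bar a_j)$ meet exactly in the set $C$ of constant coordinates. Since $x_i\ne x_j$, we have $C\ne A$. Since $C$ is closed, we get $(\delta(C),|C|)<(\delta(A),|A|)\le\xi$. Apply \ref{pump} to the formula ``there is a path of length $j-i$ from $(q,\bar x)$ to $(q,\bar y)$''. It gives a hub to which $x_i$ is attached. This contradiction proves $\oplus$.

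Write $x\to_N x'$ if there is a path of length at most $N$ from $x$ to $x'$. If $\mathcal H$ is empty, reachability is $\to_N$ and we are done. Otherwise define a new system with set of states $\mathcal H$. Put an arc from $y$ to $y'$ iff $x\to_Nx'$ for some $x$ attached to $y$ and some $x'$ attached to $y'$.

A tuple enumerating a copy of $C$ has rank at most $(\delta(C),|C|)$, since either the copy is closed or its closure has smaller $\delta$. So by (a) the new system has rank $\le\xi'$ for some $\xi'<\xi$. By induction its reachability relation is first order just below $r$.

Finally, just below $r$, a configuration $x'$ is reachable from $x$ iff either $x\to_Nx'$, or there are $x_1,x_2$, attached to some $y_1,y_2$ respectively, such that
\[
x\to_Nx_1,\qquad y_2\text{ is reachable from }y_1,\qquad x_2\to_Nx' .
\]
For ``only if'', apply $\oplus$ along a simple path. For ``if'', use (b).
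\end{proof}

\begin{conclusion}
Part (1) of Theorem \ref{main} holds.
\end{conclusion}

\begin{proof}
The transitive closure of a first order formula is reachability in a system with one state; the parameters are carried as coordinates which never change. So by \ref{collapse} and induction on formulas, for each $\TC$-formula $\varphi$ and each $r$ there is $\eps(\varphi,r)>0$ with the following property. For every irrational $\alpha\in(r-\eps(\varphi,r),r)$, the formula $\varphi$ is equivalent to a first order formula in random enough $G_{n,\alpha}$.

List the $\TC$-formulas as $\varphi_1,\varphi_2,\dots$, and choose $F$ so that $1/F(q)\le\eps(\varphi_i,k/q)$ whenever $i\le q$ and $0<k<q$. For $\alpha$ as in \ref{main}(1), every $\varphi_i$ is then equivalent to a first order formula, and the 0-1 law follows from \cite{ShSp}. These $\alpha$ form a comeagre set, because for each $m$ the union of the intervals $(k/q-1/F(q),k/q)$ with $q\ge m$ is open and dense in $(0,1)$.
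\end{proof}

\section{A machine which cancels its own drift}

There are no graphs in this section. We consider machines whose comparisons are reliable only up to an error, and whose every step adds a fixed real number to that error.

\begin{definition}
1) A machine of format $(d,h,J)$ has real \emph{registers} $x_0,x_1,\dots,x_d$, initially $0$. We call $x_0$ the \emph{error}. The machine is supplied with real \emph{constants} $\bar z=(z_0,\dots,z_h)$, a real \emph{drift} $c$, and real \emph{thresholds} $g_1,\dots,g_J$. The pair $(\bar z,c)$ is the \emph{setting}.

\noindent
2) A \emph{program} is a finite deterministic flowchart, starting at line $0$. Each line carries one of the following instructions:
\begin{enumerate}
\item[(a)] skip;
\item[(b)] add $z_l$, or add $-z_l$, to $x_i$ (where $0\le i\le d$);
\item[(c)] compare $x_i$ with $g_j$ and branch on whether $x_i>g_j$ (where $1\le i\le d$);
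\item[(d)] halt.
\end{enumerate}
A \emph{step} executes an instruction other than halt and then adds $c$ to $x_0$. The \emph{length} of a run is its number of steps.

\noindent
3) A run is \emph{$R$-good} if it halts, all thresholds and all register values lie in $[-R,R]$, and $|x_i-g_j|>|x_0|$ whenever $x_i$ is compared with $g_j$.

\noindent
4) A program \emph{has an $R$-good run} in a setting if its run is $R$-good for some choice of the thresholds.
\end{definition}

Let $P_0$ be the program ``skip; halt''.

\begin{claim}\label{sim}
For all $D,h\ge1$ there are $d,J,N_*$, a program $U$ of format $(d,h,J)$, and a function $s$ with $N\le s(N)\le N^{D+2}$ for $N\ge N_*$, such that the following holds. Assume:
\begin{enumerate}
\item[(a)] $N\ge N_*$ is an integer and $P\in\{U,P_0\}$;
\item[(b)] $z_0>0$ and $|c|,|z_1|,\dots,|z_h|\le N^{-D-3}z_0$;
\item[(c)] each of $z'_0,\dots,z'_h,\lambda$ is a combination of $z_1,\dots,z_h$ with integer coefficients of absolute value less than $N^D$;
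\item[(d)] $P$ has a $(z_0/10)$-good run of length $\ell$ in the setting $(\bar z',c')$, where $c'=s(N)c+\lambda$.
\end{enumerate}
Then $U$ has a $3Nz_0$-good run of length $s(N)\ell$ in the setting $(\bar z,c)$.
\end{claim}

\begin{proof}
We describe $U$ together with its intended run. The flowchart will depend only on $D$ and $h$; everything else is supplied through the thresholds. Let $x'_i$ and $g'_j$ be the registers and thresholds of the run in (d).

\stage{Stage A: Counters and data}
For $i\ge1$ write $x_i=2\nu_iz_0+y_i$, where $2\nu_i$ is the net number of times that $z_0$ has been added to $x_i$. The program will never add $\pm z_0$ to $x_0$. Take
\[
g_j=(2k_j-1)z_0+g'_j
\]
with integers $0\le k_j\le N$. If $\nu_i$ is an integer and $|y_i|\le z_0/5$, then comparing $x_i$ with $g_j$ decides whether $\nu_i\ge k_j$. Call a comparison \emph{ordinary} if $\nu_i$ is an integer.

Let $k_1=1$. Then the $\nu_i$ can be used as counters, with increment, decrement and zero test. Let $k_2=N$. Let $k_3$ be a number coding $P$ as a list of triples (number of the instruction, first exit, second exit). Write each coefficient in (c) as a difference of two numbers with $D$ digits in base $N$, and let the remaining $k_j$ be all these digits. So $J=3+2Dh(h+2)$.

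The registers $x_1,\dots,x_d$ are divided into two \emph{clocks} of $D+1$ registers each, $D$ loop registers, a line register, a spare register, and some work registers. The work registers serve to extract a given entry from a coded list of triples. This is a fixed computable function, so an absolute number of counters suffices \cite{Mi}. The format, and with it the finite set of instructions, is now fixed. Note that $U$ has not yet been written.

\stage{Stage B: Subroutines}
The counter of the line register holds the current line of $P$. The instruction on that line, and its outcome if it is a comparison, are kept in the finite control of $U$. We use four subroutines.

\begin{enumerate}
\item[$\bullet$] \emph{Add} a specified one of $\pm z'_0,\dots,\pm z'_h,\lambda$ to a specified register. A term $\pm kN^mz_l$, with $k$ a digit and $m<D$, is added by $m+1$ nested loops with bounds $k,N,\dots,N$. Only $\pm z_1,\dots,\pm z_h$ are added for this purpose, so the counter of the target register is not disturbed, even if it is in use.

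\item[$\bullet$] \emph{Advance}. Count a work register up to $k_3$. Look up the next line of $P$ and its instruction, update the line counter and the finite control, and clear the work counters.

\item[$\bullet$] \emph{Prepare} $(i,j)$. If $x_i$ is the line register, move its counter to the spare register. Count $\nu_i$ up from $0$ to $k_j$ and then add $-z_0$ to $x_i$. Afterwards
\begin{equation}\label{tight}
x_i-g_j=y_i-g'_j .
\end{equation}

\item[$\bullet$] \emph{Restore} $i$. Add $z_0$ to $x_i$, count $\nu_i$ down to $0$, and move the line number back if it was moved.
\end{enumerate}
Loop counters are cleared after use. Each subroutine takes $O(N^D)$ steps. Here and below the implied constants may depend on $U$, but not on $N$. In particular the time and the counter values used by Advance are $O(1)$.

\stage{Stage C: Clocks}
The simulated drift has to be the same for all instructions, so we make the running time exactly constant. A clock runs $D+1$ nested loops of length $N$ on its own counters, and clears them after use. To run a task \emph{under the clock}, let each pass through the innermost loop execute one instruction of the task, or a skip if the task has finished. The position in the task is remembered in the finite control.

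Suppose that the task takes at most $N^{D+1}$ steps and does not use the counters of this clock. Then it is completed. The total number of steps is $O(N^{D+1})$ and depends only on $N$.

\stage{Stage D: Rounds}
$U$ simulates one step of $P$, with instruction $I$, by the following \emph{round}.
\begin{enumerate}
\item[(i)] If $I$ is a comparison, execute this same comparison and record the outcome. Otherwise skip.
\item[(ii)] Under a clock, do the following. If $I$ is a comparison, restore its register. If $I$ is an addition, add the corresponding $\pm z'_l$ to the corresponding register. In all cases add $\lambda$ to $x_0$, and advance to the next instruction $I^+$.
\item[(iii)] Under a clock, prepare $(i,j)$ if $I^+$ compares $x_i$ with $g_j$, and do nothing otherwise.
\end{enumerate}
In (ii) and in (iii) we choose a clock which does not contain the register being restored or prepared. This is why there are two clocks. After the round, $U$ halts if $I^+$ is halt, and starts a new round otherwise.

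The first round is started with $I$ equal to skip. So the first instruction of $U$ is skip, and this start is correct both for $P=U$ and for $P=P_0$. All rounds have the same length $s(N)=O(N^{D+1})$.

Now that $U$ is written, choose $N_*\ge10$ so that for $N\ge N_*$ the following hold: the codes of $U$ and $P_0$ and the counter values in Advance are at most $N$; the tasks in (ii) and (iii) take at most $N^{D+1}$ steps; and $s(N)\le N^{D+2}$.

\stage{Stage E: Verification}
We check by induction that at the start of each round:
\begin{enumerate}
\item[$(*)$] $x_0=x'_0$ and $y_i=x'_i$ for $i\ge1$, where the primed values are taken just before the step being simulated; and if this step is a comparison, its register is prepared.
\end{enumerate}
By $(*)$ and \eqref{tight}, the comparison in (i) has the same outcome as in the run of $P$, and it satisfies $|x_i-g_j|>|x_0|$.

By (b), throughout the round $y_i$ stays within $z_0/N$ of its starting value, and $x_0$ stays within $2z_0/N$ of its starting value. So $|y_i|\le0.2z_0$ and $|x_0|\le0.3z_0$. All comparisons in (ii) and (iii) are ordinary. They therefore give the intended answers, and they satisfy $|x_i-g_j|\ge0.7z_0>|x_0|$.

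The net effect of the round on $x_0$ and the $y_i$ is to perform $I$ and to add $s(N)c+\lambda=c'$ to $x_0$. So $(*)$ is preserved. Finally $|\nu_i|\le N$, so all registers and thresholds lie in $[-3Nz_0,3Nz_0]$.
\end{proof}

To iterate \ref{sim} we need suitable constants at every scale. This is where the Diophantine hypothesis enters.

\begin{claim}\label{machine}
Let $\theta$ be irrational and not Liouville, and let $\Lambda=\bbZ+\bbZ\theta$. There are a program $U$, constants $\bar z$ in $\Lambda\cap[-\frac14,\frac14]$, a real $c_*\in(0,\frac14)$, and an increasing sequence of integers $\ell_m$ with $\ell_{m+1}\le\ell_m^{O(1)}$, such that the following holds. For every real $c$ with $|c|\le c_*$ and every $m$, the program $U$ has a $\frac12$-good run of length $\ell_m$ in the setting $(\bar z,c)$.
\end{claim}

\begin{proof}
For $z=a+b\theta\in\Lambda$ write $z^*=b$. There is an integer $\kappa\ge1$ such that for all small $\eps>0$:
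\begin{enumerate}
\item[$(*)_1$] $\Lambda$ has a basis $y_1,y_2$ with $|y_i|\le\eps$ and $|y_i^*|\le\eps^{-\kappa}$;
\item[$(*)_2$] every real $\gamma$ is within $\eps$ of some $z\in\Lambda$ with $|z^*|\le\eps^{-\kappa}$.
\end{enumerate}
Indeed, let $p_k/q_k$ be the convergents of $\theta$. As $\theta$ is not Liouville, $q_{k+1}\le q_k^{O(1)}$ for large $k$. For $(*)_1$ take $q_k\theta-p_k$ and $q_{k+1}\theta-p_{k+1}$, where $k$ is least with $q_{k+1}\ge1/\eps$. For $(*)_2$ expand $(\gamma,0)$ in the basis $(y_1,y_1^*),(y_2,y_2^*)$ of $\bbR^2$ and round the coefficients.

Put
\[
D=6\kappa+2,\qquad A=D+7,\qquad E=6\kappa A,\qquad h=2E+4,
\]
and take $U$ and $s$ from \ref{sim}. Say that a tuple $\bar z$ from $\Lambda$ has \emph{level $N$} if:
\begin{enumerate}
\item[(a)] $N^{-5A}\le z_0\le3N^{-5A}$, and $|z_l|\le N^{4-6A}$ for $l\ge1$;
\item[(b)] $|z_l^*|\le N^E$ for all $l\ge0$;
\item[(c)] every $z\in\Lambda$ with $|z|\le N^{-5A-4}$ and $|z^*|\le N^{E+D-1}$ is a combination of $z_1,\dots,z_h$ with integer coefficients of absolute value less than $N^D$.
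\end{enumerate}

\begin{enumerate}
\item[$(*)_3$] For every large $N$ there is a tuple of level $N$.
\end{enumerate}
Get $z_0$ from $(*)_2$ with $\gamma=2N^{-5A}$ and $\eps=N^{-6A}$. Next regard $\Lambda$ as a plane lattice with the Euclidean norm
\[
\|z\|^2=(N^{6A-4}z)^2+(N^{-E}z^*)^2 .
\]
Nonzero elements have norm at least $N^{-E}$. By $(*)_1$ with $\eps=N^{1-6A}$, two independent elements have norm at most $1$. So a Gauss reduced basis $b_1,b_2$ satisfies $N^{-E}\le\|b_i\|\le1$, and its angle lies between $60^\circ$ and $120^\circ$.

Let $T_i=\lfloor1/\|b_i\|\rfloor$. Let $z_1,\dots,z_h$ list the elements $T_ib_i$ and the elements $N^jb_i$ with $1\le N^j\le T_i$, padded with zeros. All of them have norm at most $1$, which gives (a) and (b).

An element $z=n_1b_1+n_2b_2$ as in (c) has $\|z\|\le\sqrt2N^{D-1}$. By the bound on the angle, $|n_i|\,\|b_i\|\le2N^{D-1}$. Divide $|n_i|$ by $T_i$. The quotient is at most $4N^{D-1}<N^D$, and the remainder can be written in base $N$ using only powers $N^j\le T_i$. This gives (c) and proves $(*)_3$.

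\begin{enumerate}
\item[$(*)_4$] Let $N$ be large and $N'=\lceil N^{1+1/A}\rceil$. Let $\bar z,\bar z'$ have levels $N,N'$, and let $|c|\le N^{-6A}$. Then there is $\lambda$ such that (b) and (c) of \ref{sim} hold and $|s(N)c+\lambda|\le(N')^{-6A}$. Moreover $3N'z'_0\le z_0/10$.
\end{enumerate}
Clause (b) of \ref{sim} holds because $4-6A=-5A-D-3$. By $(*)_2$ choose $\lambda\in\Lambda$ within $(N')^{-6A}$ of $-s(N)c$, with $|\lambda^*|\le(N')^E$. We have $|s(N)c|\le N^{D+2-6A}=N^{-5A-5}$ and $(N')^{-5A}\le N^{-5A-5}$. So each $z\in\{z'_0,\dots,z'_h,\lambda\}$ satisfies
\[
|z|\le3N^{-5A-5}\le N^{-5A-4},\qquad |z^*|\le(N')^E\le N^{E+6\kappa+1}=N^{E+D-1}.
\]
Hence (c) of \ref{sim} holds. Lastly $3N'z'_0\le9N^2N^{-5A-5}\le z_0/10$. This proves $(*)_4$.

Fix a large $N_0$, let $N_{i+1}=\lceil N_i^{1+1/A}\rceil$, and choose $\bar z^i$ of level $N_i$. Let $\bar z=\bar z^0$ and $c_*=N_0^{-6A}$. Starting from $c_0=c$, statement $(*)_4$ gives drifts $c_{i+1}=s(N_i)c_i+\lambda_i$ with $|c_i|\le N_i^{-6A}$ for all $i$.

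With all thresholds $0$, the program $P_0$ has a $(z^m_0/10)$-good run of length $1$ in the setting $(\bar z^{m+1},c_{m+1})$. Apply \ref{sim} once with $P=P_0$ and then $m$ times with $P=U$. We get a $3N_0z_0$-good, hence $\frac12$-good, run of $U$ in the setting $(\bar z,c)$. Its length is $\ell_m=s(N_0)\cdots s(N_m)$. Since $s(N_{m+1})\le N_m^{2D+4}\le\ell_m^{2D+4}$, the growth bound holds.
\end{proof}

\section{Running the machine in the random graph}

We first define the expanding and the contracting sets. By using parameters we can do so without looking at any edge inside them, so that these edges stay exactly independent.

\begin{claim}\label{colours}
Let $\alpha\in(0,1)$ be irrational and $K=\lceil6/\alpha\rceil$. There are reals $u,v>0$, and first order formulas with parameters which define pairwise disjoint sets $V_0$ and $W^\iota_+,W^\iota_-$ $(1\le\iota\le K)$, such that:
\begin{enumerate}
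\item[(a)] $\rho:=u+v\le\alpha/100$, and both $u$ and $-v$ have the form $i-j\alpha$ with positive integers $i,j$;
\item[(b)] for random enough $G_n$ the union of all these sets has $o(n)$ nodes, and
\[
p|W^\iota_+|=(1+o(1))n^u,\qquad p|W^\iota_-|=(1+o(1))n^{-v};
\]
\item[(c)] conditionally on the values of these sets, the pairs disjoint from $V_0$ are edges independently with probability $p$.
\end{enumerate}
\end{claim}

\begin{proof}
The numbers $i-j\alpha$ with $i,j\ge1$ are dense in $\bbR$. So we can choose $u,v$ as in (a) with $\alpha+u<1$. The parameters will be the first few nodes of $[n]$. We build the $2K$ sets $W^\iota_\pm$ one after another. Call a node \emph{unused} if it is not a parameter and lies in no set built so far.

Let the desired exponent be $\omega\in\{\alpha+u,\alpha-v\}$, and write $\omega=i_*-j_*\alpha$, so that $i_*\ge1$. For $0\le i<i_*$ let $\omega_i\in[0,\alpha)$ be the residue of $i$ modulo $\alpha$, and let $\omega_{i_*}=\omega$. Then $0<\omega_{i+1}<1$, and $\omega_{i+1}=\omega_i+1-j_i\alpha$ for an integer $j_i\ge1$.

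Let $S_0$ consist of one fresh parameter. Let $S_{i+1}$ be the set of unused nodes which have a neighbour in $S_i$ and are adjacent to each of $j_i-1$ fresh parameters. If $|S_i|=(1+o(1))n^{\omega_i}$, then $p|S_i|=o(1)$. So, given the past, $|S_{i+1}|$ is binomial with mean $(1+o(1))n^{\omega_{i+1}}$, and it is concentrated. The last set $S_{i_*}$ is the required $W^\iota_\pm$.

Let $V_0$ consist of the parameters and of all the sets $S_i$ with $i<i_*$, from all $2K$ constructions. Every pair examined meets $V_0$, which gives (c).
\end{proof}

\begin{context}
For the rest of the paper we condition on values of these sets which satisfy \ref{colours}(b). We write $W_+,W_-$ for one of the $K$ pairs, and $W=W_+\cup W_-$.
\end{context}

\begin{definition}
1) A \emph{word} is a finite sequence of signs $+,-$. A word with $a$ pluses and $b$ minuses has \emph{height} $au-bv$. A word is \emph{$t$-tame} if its length is at most $t$ and all its prefixes have height in $[-6\rho,2\rho]$.

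\noindent
2) A \emph{walk} from $a_0$ reading $w_1\dots w_L$ is a sequence of nodes $a_0,\dots,a_L$ such that consecutive nodes are adjacent, $a_i\in W_{w_i}$ for $i\ge1$, and $a_{i+1}\ne a_{i-1}$ for $0<i<L$. The height and the tameness of a walk are those of its word.
\end{definition}

The next claim lets us set a real threshold by choosing a node.

\begin{claim}\label{plant}
Assume that $\alpha$ is not Liouville. There is $\eps>0$ such that the following holds for $t=\lfloor(\log n)^\eps\rfloor$ and any $t$-tame words $w=w(n)$. For random enough $G_n$ there is $a_0\in W_+$ such that:
\begin{enumerate}
\item[(a)] some walk from $a_0$ reads $w$;
\item[(b)] distinct $t$-tame walks from $a_0$ have distinct last nodes;
\item[(c)] the height of every $t$-tame walk from $a_0$ is at least the least height of a prefix of $w$.
\end{enumerate}
\end{claim}

\begin{proof}
For $X,Z\subseteq W$ let
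\[
\partial(X)=(\alpha+u)|X\cap W_+|+(\alpha-v)|X\cap W_-|-\alpha e(X),
\]
and let $\partial(Z/X)=\partial(Z\cup X)-\partial(X)$. We first prove:
\begin{enumerate}
\item[$(*)$] for random enough $G_n$ there is an induced path $P=(a_0,\dots,a_L)$, with $a_0\in W_+$, which reads $w$ and has $\partial(Z/P)\ge0$ for all $Z\subseteq W$ with $|Z|\le2t$.
\end{enumerate}

Let $Y$ count the simple paths which start in $W_+$ and read $w$. Computed in the path itself, every segment has $\partial\ge\alpha-8\rho\ge\alpha/2$, and hence so does every nonempty subset. Given that one such path is present, consider the paths which meet it exactly at a prescribed nonempty set $X$ of their own positions. Their expected number is at most $2^{O(t^2)}n^{-\partial(X)}\mathbb EY$. Summing over $X$ gives
\[
{\rm Var}(Y)\le2^{O(t^2)}n^{-\alpha/2}(\mathbb EY)^2 .
\]
So if $\eps<1/2$, then $Y\ge\mathbb EY/2>0$ for random enough $G_n$.

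Given that a particular path $P$ is present, it has a chord with probability $O(t^2p)$. There are $2^{O(t^2)}$ patterns for a set $Z$ of at most $2t$ further nodes, where a pattern specifies their signs and the edges of $Z\cup P$ which meet $Z$. A pattern with $\partial(Z/P)=\gamma$ occurs with probability at most $4^tn^\gamma$. Here $\gamma=i-j\alpha$ with integers $i,j$ and $|j|=O(t^2)$. As $\alpha$ is not Liouville, $\gamma<0$ implies $\gamma\le-t^{-C}$ for a constant $C$. Take $\eps<1/(C+2)$. Then $P$ violates the requirements of $(*)$ with conditional probability $o(1)$. By Markov's inequality, in random enough $G_n$ fewer than $\mathbb EY/2$ paths violate them. This proves $(*)$, and with it (a).

Now take two tame walks from $a_0$. Starting with the graph $P$, add the steps of the first walk one at a time, and then those of the second. We claim that no step closes a cycle.

Otherwise stop at the first step which does, and let $Z$ be the set of nodes added so far. Walks do not backtrack. So once a walk reaches a new node, each of its later steps reaches a new node or closes a cycle. Thus $Z$ consists of at most two segments of tame walks, and along each of them the height rises by at most $8\rho$. We have added $|Z|+1$ edges, and all of them meet $Z$, because $P$ is induced. Hence $\partial(Z/P)\le16\rho-\alpha<0$, contradicting $(*)$.

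So $P$ and any two tame walks together form a tree, which gives (b). A tame walk follows $P$ up to some $a_j$ and then runs through a set $Z$, possibly empty, of distinct nodes outside $P$. Its height minus the height of $w_1\dots w_j$ is at least $\partial(Z/P)\ge0$. This gives (c).
\end{proof}

\begin{definition}
A \emph{ruler} is a formula with the following property for some $\eps>0$. In random enough $G_n$, for a suitable value of its parameters, it defines a linear preorder on a set of tuples which has at least $(\log n)^\eps$ equivalence classes.
\end{definition}

\begin{claim}\label{ruler}
If $\alpha$ is not Liouville, then there is a ruler in $\TC$.
\end{claim}

\begin{proof}
Write $u=i-j\alpha$ and $-v=i'-j'\alpha$. These numbers have opposite signs, so the positive vectors $(i,j)$ and $(i',j')$ are not proportional. Hence $\theta=v/u$ is the image of $\alpha$ under a nonsingular fractional linear map with integer coefficients. So $\theta$ is irrational and not Liouville.

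Apply \ref{machine} to $\theta$ and multiply all real quantities by $u$. The constants now lie in $\bbZ u+\bbZ v$, and the runs are $(\rho/2)$-good. Let $k=\lceil4\rho/v\rceil$ and $\Delta=kv$, so that $4\rho\le\Delta\le5\rho$. The numbers $au-bv$ with $a,b$ above any given bound are dense. So we can choose an admissible drift $c$ for which each of the numbers $c$ and $c\pm z_l$ has the form $au-bv$ with integers $a,b\ge k$. All these numbers lie in $[-\rho,\rho]$.

\stage{Stage A: Words for the steps}
A \emph{track} is a triple $\tau=(i,j,\sigma)$ with $1\le i\le d$, $1\le j\le J$ and $\sigma=\pm1$. Its \emph{value} is
\[
Y_\tau=\sigma x_i+x_0 .
\]
A \emph{transition} is a non-halting line of $U$ together with one of its exits. It \emph{tests} $\tau$ if the line compares $x_i$ with $g_j$ and the exit asserts that $x_i-g_j$ has sign $\sigma$. In a $(\rho/2)$-good run we have $|Y_\tau|\le\rho$, and:
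\begin{enumerate}
\item[$(*)_1$] when $x_i$ is compared with $g_j$, we have $Y_\tau>\sigma g_j$ if $\sigma$ is the true sign, and $Y_\tau<\sigma g_j$ if it is not.
\end{enumerate}

A transition $\pi$ changes $Y_\tau$ by a number $au-bv$ which is $c$ or some $c\pm z_l$. We arrange $a$ pluses and $b$ minuses into a word $w(\pi,\tau)$. If $\pi$ tests $\tau$, start with $k$ minuses. After that, or from the beginning if $\pi$ does not test $\tau$, write $+$ when the current height is negative and $-$ otherwise. When one of the signs is used up, write the remaining ones; the height then moves monotonically to $au-bv$. Thus:
\begin{enumerate}
\item[$(*)_2$] if $\pi$ does not test $\tau$, the prefixes of $w(\pi,\tau)$ have heights in $[-\rho,\rho]$. If it does, they have heights in $[-\Delta,\rho]$, and the height $-\Delta$ is attained.
\end{enumerate}

\stage{Stage B: A first order relation}
A \emph{position} is a tuple which lists a line of $U$, coded by a parameter, and a previous and a current node for each track. Put an arc from one position to another if some transition $\pi$ leads from the first line to the second, and on each track $\tau$ the following holds. There is a walk from the current node which reads $w(\pi,\tau)$, whose first step is not to the previous node, and whose last two nodes are those listed in the second position. This relation is defined by a first order formula which does not depend on $n$.

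Let $t$ be as in \ref{plant}, and let $C$ bound the lengths of the words $w(\pi,\tau)$. Let $\ell$ be the largest $\ell_m$ with $C\ell_m\le t$. By the growth bound in \ref{machine}, $\ell\ge(\log n)^{\eps'}$ for a constant $\eps'>0$. Fix a good run of length $\ell$, with thresholds $g_j$ and transitions $\pi_1,\dots,\pi_\ell$. By $(*)_2$ each word
\[
w_\tau=w(\pi_1,\tau)\cdots w(\pi_\ell,\tau)
\]
is $t$-tame. Let $a_\tau$ be the node given by \ref{plant} for $w_\tau$. Let $\mathbf a$ be the position with line $0$ in which $a_\tau$ is both the previous and the current node of the track $\tau$.

\stage{Stage C: No path can cheat}
By \ref{plant}(a) there is a path of length $\ell$ from $\mathbf a$. We claim:
\begin{enumerate}
\item[$(*)_3$] the transitions along any path from $\mathbf a$ form an initial segment of $\pi_1,\dots,\pi_\ell$.
\end{enumerate}
A first deviation must take the false exit of a comparison. Let this transition test $\tau=(i,j,\sigma)$, and let $Y$ be the value of $\tau$ at that moment of the run. On the track $\tau$, the path up to the end of the next $k$ minuses is a $t$-tame walk from $a_\tau$ of height $Y-\Delta$.

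We compare this height with the heights of the prefixes of $w_\tau$. Within a factor whose transition does not test $\tau$, they are at least $-2\rho$, whereas $Y-\Delta\le-3\rho$. Within a factor whose transition tests $\tau$, they exceed $\sigma g_j-\Delta$ by $(*)_1$ and $(*)_2$, whereas $Y-\Delta<\sigma g_j-\Delta$ by $(*)_1$. This contradicts \ref{plant}(c) and proves $(*)_3$.

By $(*)_3$ and \ref{plant}(b), all paths from $\mathbf a$ to a given position $\mathbf x$ have the same length ${\rm lev}(\mathbf x)$. The levels $0,\dots,\ell$ all occur. Consider the product graph, in which two positions move along arcs simultaneously. Then ${\rm lev}(\mathbf x)\le{\rm lev}(\mathbf y)$ iff there is $\mathbf y'$ such that $(\mathbf x,\mathbf y')$ is reachable from $(\mathbf a,\mathbf a)$ in the product and $\mathbf y$ is reachable from $\mathbf y'$. This is a $\TC$-formula, and it is the required ruler.
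\end{proof}

For $\LFP$ no machine is needed, since the induction of \cite{Sh17} can be run on $W_+,W_-$.

\begin{claim}\label{lfp}
For every irrational $\alpha\in(0,1)$ there is a ruler in $\LFP$.
\end{claim}

\begin{proof}
Let $S_0$ consist of one fixed node of $W_+$. Let $S_{i+1}$ be the set of neighbours of $S_i$ in $W_-\setminus(S_0\cup\dots\cup S_i)$ if this set is nonempty, and the corresponding set for $W_+$ otherwise. The preorder with classes $S_0<S_1<\cdots$ is an inflationary fixed point, so it is definable by \ref{dc}(3).

Expose the edges from $S_i$ at stage $i$, and suppose that $i\le\log n$ and that $1\le|S_j|\le n^{2\rho}$ for $j\le i$. The number of new neighbours in $W_-$ is binomial with mean at most $2n^{2\rho-v}$. If $|S_i|\ge n^v\log^2n$, this mean is at least $\frac12\log^2n$. If $|S_i|<n^v\log^2n$, the number of new neighbours in $W_+$ is binomial with mean between $n^u/2$ and $2n^\rho\log^2n$. In both cases $1\le|S_{i+1}|\le n^{2\rho}$, except with probability $n^{-\Omega(1)}$. So for random enough $G_n$ there are at least $\log n$ classes.
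\end{proof}

\section{From a ruler to a linear order}

A ruler lets us follow a word of polylogarithmic length. We choose the word so that at many moments a further step into $W_-$ is possible with probability bounded away from $0$ and $1$. The list of moments at which it is possible will identify the starting node.

\begin{claim}\label{order}
Let $\alpha\in(0,1)$ be irrational and let $\mathcal L$ be $\TC$ or $\LFP$. If there is a ruler in $\mathcal L$, then some $\mathcal L$-formula defines, with suitable parameters, a linear order of the nodes of random enough $G_n$.
\end{claim}

\begin{proof}
Taking a lexicographic power of the ruler, we may assume that it has at least $\log^6n$ classes. We use the classes as numbers. Order and successor are definable, and hence so are addition and subtraction, by a transitive closure.

\stage{Stage A: The word}
Fix one of the $K$ pairs $W_+,W_-$. Let $\lambda_+=\log(p|W_+|)$ and $\lambda_-=-\log(p|W_-|)$. So $\lambda_+=u\log n+o(1)$ and $\lambda_-=v\log n+o(1)$. By Dirichlet's theorem there are coprime positive integers $a,b$ with
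\[
a\le\log^3n,\qquad|a\lambda_+-b\lambda_-|\le\log^{-2}n .
\]
In particular $b/a\to u/v$. Let $L=(a+b)\lfloor\log^2n\rfloor$. Define a word $w_1\dots w_L$ and integers $k_t$, starting from $k_0=0$, by
\[
(w_{t+1},k_{t+1})=\begin{cases}(+,\ k_t+b)&\text{if }k_t<2a,\\(-,\ k_t-a)&\text{otherwise.}\end{cases}
\]
Within $a$ steps the sequence $k_t$ enters the interval $[a,2a+b)$. From then on it rotates this interval by $b$ modulo $a+b$. Call $t<L$ \emph{critical} if $k_t=a$. As $a,b$ are coprime, there are at least $\lfloor\log^2n\rfloor-1$ critical times.

If $w_1\dots w_t$ has $i$ pluses and $j$ minuses, put $m_t=\exp(i\lambda_+-j\lambda_-)$. From $k_t=ib-ja<2a+b$ we get $i<a\log^2n+2$. Hence
\[
\Bigl|\log m_t-\frac{k_t}{a}\lambda_-\Bigr|=\frac ia\,|a\lambda_+-b\lambda_-|\le2 .
\]
With $\zeta=\min(u,v)/2$ it follows that:
\begin{enumerate}
\item[$(*)_1$] $n^\zeta\le m_t\le n^{2\rho}$ for $1\le t\le L$, and $e^{-2}\le m_t\,p|W_-|\le e^2$ for critical $t$.
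\end{enumerate}

Let $B_0$ be the union of all the sets in \ref{colours}. The \emph{code} of a node $x\notin B_0$ is the set of $t<L$ such that some walk from $x$ reads the word $(w_1,\dots,w_t,-)$. With parameters for $a,b,L$, the relation ``$t$ is in the code of $x$'' is definable in $\mathcal L$. We use a transitive closure on tuples which hold $t$, $k_t$ and the last two nodes of a walk.

\stage{Stage B: Codes separate nodes}
We prove:
\begin{enumerate}
\item[$(*)_2$] fixed distinct $x,y\notin B_0$ have the same code with probability at most $n^{-\alpha/2}$.
\end{enumerate}
Declare $x$ and $y$ discovered, and explore from $x$ as follows. Let $S_0=\{x\}$. For $t<L$ take the nodes of $S_t$ in turn. For each of them expose its pairs with the undiscovered nodes of $W$. The neighbours found are its \emph{children}, and they become discovered. Let $S_{t+1}$ be the set of children of nodes of $S_t$ which lie in $W_{w_{t+1}}$. Afterwards explore from $y$ in the same way, keeping the nodes already discovered.

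As long as at most $n^{4\rho}$ nodes are discovered, the number of children of $S_t$ in $W_\pm$ is, given the past, binomial with mean
\[
(1+O(n^{-\alpha/2}))\,|S_t|\,p|W_\pm| .
\]
Apply Chernoff's bound at each stage, with relative error $n^{-\zeta/3}$ for $|S_{t+1}|$, and recall that $L=O(\log^5n)$. By $(*)_1$, except with probability $\exp(-n^{\Omega(1)})$, in both explorations $|S_t|=(1+o(1))m_t$ for all $t$, and each layer has at most $n^{3\rho}$ children. In particular at most $n^{4\rho}$ nodes are discovered. We stop the exploration if these bounds fail.

The unexposed pairs of discovered nodes include an edge with probability at most $n^{8\rho-\alpha}$. Suppose that they do not. Then the only neighbours in $W$ of a node of $S_t$, for $t<L$, are its children and possibly its parent. Since walks do not backtrack, $t$ is then in the code iff $S_t$ has a child in $W_-$.

By $(*)_1$, at a critical time this last event has conditional probability bounded away from $0$ and $1$. So the exploration from $y$ repeats all the critical outcomes of the exploration from $x$ with probability $\exp(-\Omega(\log^2n))$. Adding the three error terms proves $(*)_2$.

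For different pairs $W^\iota_+,W^\iota_-$, the codes of $x$ and $y$ depend on disjoint sets of pairs of nodes. So all $K$ codes agree with probability at most $n^{-K\alpha/2}\le n^{-3}$. Hence, for random enough $G_n$, comparing the codes lexicographically defines a linear order of $[n]\setminus B_0$.

\stage{Stage C: The remaining nodes}
Random enough $G_n$ has the following two properties.
\begin{enumerate}
\item[$(*)_3$] For all $x\ne y$, at least $np/2$ neighbours of $x$ are not neighbours of $y$.
\item[$(*)_4$] If $B'\subseteq B$ and $1\le|B|\le n/100$, then the number of edges inside $B$ which meet $B'$ is less than $k=\max(|B'|np/4,\ 5|B|\log n)$.
\end{enumerate}
The first follows from Chernoff's bound. In the second, the number of edges is binomial with mean $\mu\le k/25$. So it reaches $k$ with probability at most $(e\mu/k)^k\le e^{-k}\le n^{-5|B|}$. There are at most $(2n)^{|B|}$ pairs $(B',B)$ with a given $|B|$, so a union bound applies.

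Suppose that we have defined a linear order of $[n]\setminus B$, where $1\le|B|\le n/100$. Let $B'$ be the set of nodes of $B$ which have the same neighbours outside $B$ as some other node of $B$. Order $B\setminus B'$ lexicographically by the neighbourhoods outside $B$. This extends the order definably to $[n]\setminus B'$.

By $(*)_3$ each node of $B'$ has at least $np/2$ neighbours in $B$. So at least $|B'|np/4$ edges inside $B$ meet $B'$, and $(*)_4$ gives
\[
|B'|\le20\,|B|\,n^{\alpha-1}\log n .
\]
Start from $B_0$, which has $o(n)$ nodes. After at most $\lceil2/(1-\alpha)\rceil$ repetitions no node is left.
\end{proof}

\begin{conclusion}
Parts (2) and (3) of Theorem \ref{main} hold.
\end{conclusion}

\begin{proof}
Claims \ref{ruler}, \ref{lfp} and \ref{order} give a formula $\chi(x,y,\bar z)$ of the relevant logic which defines the order. Take an isomorphism invariant graph property in the relevant complexity class. By \ref{dc} it is expressed on ordered graphs, whatever the order, by a sentence $\psi(<)$ of that logic. The sentence
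\[
(\exists\bar z)\bigl[\,\chi(\cdot,\cdot,\bar z)\text{ is a linear order of all the nodes, and }\psi(\chi(\cdot,\cdot,\bar z))\,\bigr]
\]
agrees with the property on random enough $G_n$. For the property ``$n$ is even'', its probability tends to $1$ along the even $n$ and is $0$ for odd $n$.
\end{proof}

\end{document}
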